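\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Task Assignment with Many Privately Informed Workers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A manager repeatedly assigns a desirable task, without transfers or commitment, among workers who privately learn whether they are qualified for it. The conditions for her first-best are known with two workers and have been open with more. We solve the game for a large workforce at every discount factor $\delta$. If each worker is qualified with probability $\theta$, the frequency of qualified assignments in her best equilibrium converges to $\min\{1,\theta/(1-\delta)\}$. We also find the critical discount factor for the exact first-best, allowing unequal abilities, up to an error that is negligible relative to the probability that nobody is qualified. Both results rest on a promotion ladder that rewards workers for not applying. For every workforce size, we determine exactly when patient players can attain the first-best. The method extends to repeated allocation with private values.
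\end{abstract}

\section{Introduction}

Workers often know better than their manager whether a task suits them, and they may want it either way. When money cannot be used, the manager can persuade a worker to stand aside today only by promising him work tomorrow. These promises compete, because all of them are drawn on one stream of future tasks. How much information can she buy with them, and how should she spend them?

We study this question in the model of de Clippel, Eliaz, Fershtman, and Rozen (2021), henceforth CEFR. In each period, every worker privately learns whether he is qualified for a desirable task and decides whether to apply. The manager picks an applicant, who succeeds with probability $p$ if qualified and $q<p$ otherwise. Her first-best is to fill the task in every period, with a qualified worker whenever there is one.

CEFR determine when the first-best is attainable with two workers. With more, they give a necessary condition, analyze particular rules, and leave the characterization open. Ji and Vong (2025) single out this problem as an instance of a general obstacle: with three or more agents, the shape of the equilibrium-payoff set is unknown. They get around the obstacle in a moral-hazard model, where only the current assignee needs incentives. Under private information, all workers but one need incentives at once.

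Our main results solve the game for a large workforce at every discount factor $\delta$. Suppose that each worker is qualified with probability $\theta$, his ability. Theorem~\ref{thm:opt} shows that, in the manager's best equilibrium, the frequency of qualified assignments converges to
\[
\min\Big\{1,\frac{\theta}{1-\delta}\Big\}.
\]
The optimum is taken over all equilibria, and neither commitment nor richer communication would raise this limit. Theorem~\ref{thm:fb} concerns the exact first-best. With $n$ workers, the critical value of $(1-\delta)/\delta$ below which it is attainable is
\[
(p-q)\theta-(1-q)(1-\theta)^{n-1}\,(1+o(1)).
\]
The theorem gives the corresponding formula for unequal abilities. Theorem~\ref{thm:patient} covers every workforce size: it gives a necessary and sufficient condition for the first-best to be attainable at some discount factor. We do not obtain the exact critical discount factor for a fixed $n\ge3$.

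The challenge is to pay many workers for standing aside when the average worker can expect only $1/n$ of future tasks. Our solution is a ``promotion ladder.'' Workers on a rung who do not apply compete for promotion to a smaller rung, where each has a better chance at the task. Every rung is therefore paid with the assignments of the rungs above it, and those assignments are themselves made efficiently. Only the top rung needs another form of payment, and on a long ladder its claims are small. They can be settled by occasionally giving the task away, which yields Theorem~\ref{thm:opt}. They can also be settled by appointing a favorite who keeps first priority until he fails, which yields Theorem~\ref{thm:fb}.

The results have two implications. First, the quality of monitoring has no effect on the manager's limit payoff, although it determines whether she can avoid mistakes altogether. Second, the rules that are optimal in the solved cases do not scale. CEFR's last-resort rule, and the analogue of Ji and Vong's rotation, fail at every discount factor once $n\ge(1-q)/(1-p)$.

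Section~\ref{sec:ext} treats two extensions. With an arbitrary distribution of match quality, the manager's limit payoff is the mean of its top $1-\delta$ fraction. With private values drawn from a log-concave density, we obtain the large-population limit of optimal welfare in closed form.

\paragraph{Related literature.} The closest papers are CEFR and Ji and Vong (2025). Our necessary condition for the first-best follows their method of examining a worker's extreme continuation payoffs; see also Athey and Bagwell (2001). Our main contribution is the construction, which shows that simple bounds become tight in a large workforce.

Work on repeated allocation among several agents without money has mostly fixed the population and let the horizon or patience grow. It establishes approximate efficiency (Fudenberg, Levine, and Maskin, 1994; Jackson and Sonnenschein, 2007; Olszewski and Safronov, 2018) and rates of convergence (Balseiro, Gurkan, and Sun, 2019; Blanchard and Jaillet, 2024). Theorems~\ref{thm:opt} and~\ref{thm:fb} keep discounting away from the patient limit and let the population grow. Theorem~\ref{thm:patient} belongs to the earlier tradition. Its proof adapts the local self-generation argument of Fudenberg, Levine, and Maskin (1994) to a face of the feasible set, as in Fudenberg, Levine, and Takahashi (2007).

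Two features of the ladder have antecedents. Restraint is repaid with future allocations in single-agent models such as Frankel (2016), Guo and H\"orner (2020), and Lipnowski and Ramos (2020). Each round of an elimination tournament is motivated by the value of later rounds in Rosen (1986). There the prizes are money, whereas here they must come out of the assignments being decided.

\section{Model}\label{sec:model}

A manager and workers $N=\{1,\dots,n\}$, $n\ge2$, interact in periods $t=0,1,\dots$. Each period begins with the draw of a public randomization device, which can implement any finite lottery. Each worker $i$ then privately learns whether he is qualified. He is qualified with probability $\theta_i\in(0,1)$, independently across workers and periods. We label the workers so that $\theta_1\le\dots\le\theta_n$.

The workers simultaneously decide whether to apply. The manager assigns the task to one applicant or leaves it vacant. The assignee succeeds with probability $p$ if qualified and $q$ otherwise, where $0\le q<p<1$. Applications, assignments, and outcomes are public.

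The assignee receives $1$ and the other workers receive $0$. The manager's expected payoff is $\overline v$ from a qualified assignee, $\underline v$ from an unqualified one, and $0$ from vacancy, where $\overline v>\underline v>0$. Players maximize discounted-average payoffs with discount factor $\delta\in(0,1)$. We write
\[
\rho:=\frac{1-\delta}{\delta}
\]
for the discount rate. Worker $i$'s continuation payoff $x_i$ is his average assignment frequency, so $\sum_ix_i\le1$.

Equilibrium means perfect public equilibrium. An equilibrium is \emph{first-best} if, on path, the task is always assigned, and is assigned to a qualified worker whenever one exists. A history includes the current public draw. We record two standard facts.

\begin{lemma}[First-best play]\label{lem:basic}
\begin{enumerate}
\item At each on-path history of a first-best equilibrium, one worker, the \emph{last resort}, applies regardless of his qualification. Every other worker is \emph{discerning}: he applies if and only if he is qualified. The last resort is assigned if and only if nobody else applies.
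\item If a first-best equilibrium exists at $\rho$, then one exists at every $\rho'\in(0,\rho)$.
\end{enumerate}
\end{lemma}

Proofs are in the appendices.

\section{Optimal assignment}\label{sec:main}

We first describe the rule behind our main results. Appendix~\ref{app:ladder} specifies its lotteries.

\begin{definition}[Promotion ladder]
A \emph{promotion ladder} distributes workers among a large reserve, rungs $1,\dots,J$ of decreasing size, a bench, and a single post. The holder of the post, if any, is the \emph{favorite}, and he is assigned whenever he applies. Otherwise, the manager draws a rung at random and looks for an assignee among its applicants before turning to anyone else. After each period, each worker in the reserve or on a rung either moves up one step or is placed in the reserve. Applying lowers his chance of moving up. The post is the step above rung $J$ and is filled only rarely.

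In a \emph{prize ladder}, the favorite holds the post for one period and then returns to the reserve. In a \emph{tenure ladder}, he holds it until he fails. He then spends a long time on the bench, where he has the lowest priority.
\end{definition}

Let $V_n$ be the supremum of the manager's equilibrium payoffs with $n$ workers.

\begin{theorem}[The optimum]\label{thm:opt}
Suppose that all workers have ability $\theta$, and fix any $\delta\in(0,1)$. Then
\[
V_n\le\underline v+(\overline v-\underline v)\min\Big\{1,\frac{\theta}{1-\delta}\Big\}
\]
for every $n$, and $V_n$ converges to this bound as $n\to\infty$. Equilibria with prize ladders approach the bound.
\end{theorem}

The upper bound holds even if the manager can commit and can use any communication protocol. The equilibria that approach it ignore outcomes, and in them she plays a static best reply in every period.

We turn to the exact first-best, with possibly unequal abilities. Define
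\begin{equation}\label{eq:rhobar}
\Pi:=\prod_{j\in N}(1-\theta_j),\qquad
\overline\rho:=\max_{k\in\{1,2\}}\Big\{(p-q)\theta_k-(1-q)\prod_{j>k}(1-\theta_j)\Big\}.
\end{equation}
Thus $\Pi$ is the probability that nobody is qualified.

\begin{theorem}[The first-best region]\label{thm:fb}
\begin{enumerate}
\item For every $n$ and all abilities, no first-best equilibrium exists if $\rho>\overline\rho$.
\item Fix $p$, $q$, a compact interval $\Theta\subset(0,1)$, and $\zeta>0$. There is an $n_0$ such that, for all $n\ge n_0$ and all abilities in $\Theta$, a first-best equilibrium exists if $\rho\le\overline\rho-\zeta\Pi$. At $\rho=\overline\rho-\zeta\Pi$, it can be taken to be a tenure ladder.
\end{enumerate}
\end{theorem}

The critical discount rate is therefore $\overline\rho-o(\Pi)$. The products in the definition of $\overline\rho$ are of order $\Pi$, so the theorem identifies both the leading term and its exponentially small correction. The two values of $k$ reflect a choice. The manager can give incentives to every worker, or she can make the weakest worker a permanent last resort.

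Our third result holds for any workforce size. For $A\subseteq N$ with $|A|\ge n-1$ and for $i\in A$, define
\[
\kappa_i:=\theta_i\frac{p-q}{1-q},\qquad \eps_i^A:=\prod_{j\in A\setminus\{i\}}(1-\theta_j).
\]
Each ordering of the workers induces a vector of assignment probabilities, obtained by giving the task to the first qualified worker, or to the last worker if nobody is qualified. Let $P_A$ be the convex hull of these vectors over the orderings in which the members of $A$ come first.

\begin{theorem}[Patient players]\label{thm:patient}
A first-best equilibrium exists for some $\delta<1$ if and only if there are $A\subseteq N$ with $|A|\ge n-1$ and $x\in P_A$ such that
\begin{equation}\label{eq:box}
\eps_i^A<x_i<\kappa_i\qquad\text{for all }i\in A.
\end{equation}
When all workers have ability $\theta$, this condition is
\begin{equation}\label{eq:sym}
(1-\theta)^{n-1}<\frac1n<\theta\,\frac{p-q}{1-q}.
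\end{equation}
\end{theorem}

The left inequality in \eqref{eq:sym} corresponds to the ability threshold that CEFR show to be necessary. Both inequalities hold once $n$ is large.

\section{Upper bounds and the ladder}\label{sec:sketch}

This section explains the main steps behind Theorems~\ref{thm:opt} and~\ref{thm:fb}.

The bound in Theorem~\ref{thm:opt} is a budget constraint. Suppose that worker $i$ is assigned with probability $a_i$ when he acts as if qualified. He can always act in this way, so he must be promised at least $(1-\delta)a_i$. Promises sum to at most one. Hence the probability of a qualified assignment, $\theta\sum_ia_i$, is at most $\theta/(1-\delta)$.

The exact first-best faces a further constraint. A worker who already has his highest continuation payoff cannot be rewarded for standing aside, so he must be disciplined through outcomes. Fix a first-best equilibrium, and let $A$ be the set of workers who are discerning at some on-path history. Let $m_i$ and $M_i$ be the infimum and supremum of $x_i$ over on-path histories. Let $\overline a_i$ be the supremum of $i$'s probability of assignment upon applying, over on-path histories at which he is discerning.

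\begin{lemma}[Individual bounds]\label{lem:bounds}
For each $i\in A$, we have $m_i\ge\eps_i^A$ and
\begin{equation}\label{eq:M}
\rho M_i\le(p-q)\,\theta_i\,\overline a_i\,\min\Big\{M_i-m_i,\ \frac{\rho}{1-q}\Big\}.
\end{equation}
Consequently, $m_i<M_i\le\kappa_i$ and $\rho\le(p-q)\theta_i-(1-q)\eps_i^A$.
\end{lemma}

To see informally why a ladder exhausts the budget, suppose that each worker applies with probability $\tau$ and each rung receives the task with probability $C$. Suppose also that the reserve is so large that a place in it is worthless. If the members of one rung hold claims worth $C$ in total, then those of the rung below hold $(1-\delta)C+\delta C=C$ as well. On a rung of size $K$, an applicant shares today's assignments with about $\tau K$ others. A worker who stands aside shares the next rung's claims with about $(1-\tau)K$ others. Standing aside is worthwhile if
\[
\delta\,\frac{C}{(1-\tau)K}\ \ge\ (1-\delta)\frac{C}{\tau K},
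\qquad\text{that is, if}\qquad \tau\ge1-\delta.
\]
The manager can thus restrict applications to a fraction $\max\{\theta,1-\delta\}$ of the workers, which is what Theorem~\ref{thm:opt} requires. Only the claims of the top rung remain to be paid, and they vanish as $J$ grows.

The formal construction adds two devices. First, promotions depend on noisy records of applications, which we call marks. The noise can be tuned for each worker without changing the joint distribution of marks. We can therefore make each worker exactly indifferent without disturbing anyone else's incentives. Second, a failed favorite moves up the bench only when the post can be refilled, which is rare. This holds his payoff close to the lower bound $\eps_i^A$ of Lemma~\ref{lem:bounds} and produces the exponentially small term in \eqref{eq:rhobar}.

\section{Implications}\label{sec:impl}

\subsection{Patience, monitoring, and ability}

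With a common ability $\theta$, Theorems~\ref{thm:opt} and~\ref{thm:fb} divide the discount factors into three ranges.
\begin{enumerate}
\item If $\delta<1-\theta$, the manager's payoff stays bounded away from $\overline v$, however many workers she has.
\item If $1-\theta\le\delta\le1/(1+(p-q)\theta)$, she approaches her first-best as the workforce grows but never attains it.
\item If $\delta>1/(1+(p-q)\theta)$, she attains her first-best with every sufficiently large workforce.
\end{enumerate}
Monitoring, measured by $p-q$, enters only the second cutoff.

With two workers, CEFR's condition for the first-best is $\rho\le(p-q)(\theta_1+\theta_2)-(1-q)$, so one worker's ability substitutes for the other's. In a large workforce, the critical rate is $(p-q)\theta_2$ up to an exponentially small error. Only the second-weakest worker matters.

\subsection{The value of rewarding restraint}

Two benchmark rules provide incentives only by punishing failure. Under CEFR's \emph{Markovian last-resort rule}, the manager chooses uniformly among discerning applicants, and a discerning assignee who fails trades roles with the last resort. Under \emph{rotation}, adapted from Ji and Vong's rule for a desirable task, she assigns the first applicant in a queue whose last member is the last resort. An assignee who fails moves to the back, and the queue is otherwise unchanged.

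\begin{proposition}[Punishment alone]\label{prop:bench}
Suppose that all workers have ability $\theta$, and let $\eps:=(1-\theta)^{n-1}$. If either benchmark sustains the first-best at some discount factor, then
\[
\eps+(1-\eps)\frac{1-p}{1-q}<\frac1n.
\]
In particular, both fail at every discount factor if $n\ge(1-q)/(1-p)$.
\end{proposition}

For example, let $(p,q,\theta)=(0.8,0.2,0.6)$. Neither benchmark sustains the first-best for any $n$ or $\delta$. Yet patient players attain it for every $n\ge3$, and the critical discount factor converges to $25/34$. The optimality of the last-resort rule is therefore special to two workers.

Lemma~\ref{lem:bounds} also shows that favoritism is unavoidable. By \eqref{eq:M}, $\overline a_i\ge\rho/((p-q)\theta_i)$ in any first-best equilibrium. Every worker, except possibly one, must at times have a chance at the task that stays bounded away from zero as the workforce grows.

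\section{Extensions}\label{sec:ext}

\paragraph{Richer qualifications.} Suppose that each worker privately observes a match quality, which is the manager's expected payoff from assigning him. Qualities are independent draws from a distribution $G$ on $(0,\infty)$ with finite mean. Outcomes may depend on the assignee's quality in any way.

\begin{proposition}[General qualities]\label{prop:quality}
For every $\delta\in(0,1)$,
\[
\lim_{n\to\infty}V_n=\frac1{1-\delta}\int_\delta^1G^{-1}(z)\,dz.
\]
\end{proposition}

\paragraph{Private values.} Consider the setting of Balseiro, Gurkan, and Sun (2019) and Blanchard and Jaillet (2024). In each period, each agent privately observes his value for a single good. A planner commits to a mechanism without transfers, and reports become public at the end of each period. Let $W_n$ be the supremum of the sum of the agents' payoffs over mechanisms that are incentive compatible after every history. Values are independent draws from a distribution $F$ on $[0,1]$ whose density is log-concave and positive on $(0,1)$.

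\begin{proposition}[Private values]\label{prop:values}
For every $\delta\in(0,1)$, $W_n$ converges to $\E[v\mid v>t^*]$, where $t^*$ is the unique solution of
\[
\rho\,tF(t)=\int_t^1v\,dF(v).
\]
For uniform values, the limit is $\frac12\big(1+\sqrt{\delta/(2-\delta)}\big)$.
\end{proposition}

\section{Concluding comments}

In a large workforce, the interdependence of workers' incentives reduces to two constraints: a budget for promises, and a condition on each worker at his highest payoff. A promotion ladder meets both. Two questions remain.

\paragraph{Small workforces.} For a fixed $n\ge3$, we determine whether the critical discount rate is positive and bound it from above, but we do not compute it. Our ladders need many workers, and we have not optimized $n_0$ or the speed of convergence in Theorem~\ref{thm:opt}.

\paragraph{Hidden effort.} The ladder keeps almost all promises small. If assignees also had to exert hidden effort, as in Ji and Vong (2025), each of them would need a large stake in his own outcome. Combining the two frictions calls for a different construction.

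\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:basic}}

Any worker may be the only qualified one, so each applies when qualified. All may be unqualified, so by independence some worker applies with probability one when unqualified. Let $U$ be the set of workers who apply with positive probability when unqualified. For each $j\in U$, there is positive probability that the applicant set is $U$ and that only $j$ is qualified. The manager can avoid error only if $|U|=1$. The member of $U$ may be unqualified, so she must pass him over whenever someone else applies. This proves part 1.

For part 2, let $k:=\rho'/\rho$. After each period, let the public device erase that period with probability $1-k$, so that play returns to the history at which the period began. Let $x$, $g$, and $x'$ be a player's current continuation payoff, expected stage payoff, and next continuation payoff in the original equilibrium. Then $(1+\rho)x=\rho g+\E x'$, which implies $(1+\rho')x=\rho'g+(1-k)x+k\E x'$. All continuation payoffs are therefore unchanged, and the gain from each one-shot deviation is multiplied by a positive constant. \qed

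\subsection{Proof of Lemma~\ref{lem:bounds}}

Suppose that $i$ applies in every period. Play remains on path because $0<p<1$. By Lemma~\ref{lem:basic}, he is assigned whenever no other member of $A$ is qualified. Hence $m_i\ge\eps_i^A>0$.

The supremum $M_i$ is approached along histories at which $i$ is discerning. This is immediate if $A\ne N$, since he is then always discerning. If $A=N$, always applying yields strictly more than $\eps_i^N$ from a history at which he is discerning, so $M_i>\eps_i^N$. When he is the last resort, his payoff is at most $(1-\delta)\eps_i^N+\delta M_i<M_i$.

Fix a history at which $i$ is discerning, and let $a$ be his probability of assignment upon applying. Consider the expected shortfall of his next continuation payoff from $M_i$. Denote it by $d$ if he does not apply, by $d_0$ if he applies and is passed over, and by $d_S$ and $d_F$ if he is assigned and succeeds or fails. These numbers lie in $[0,M_i-m_i]$ and do not depend on his qualification. For $r\in\{p,q\}$, let
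\[
D_r:=a\big(rd_S+(1-r)d_F\big)+(1-a)d_0.
\]
An unqualified worker must be willing to stand aside, so $D_q\ge\rho a+d\ge\rho a$. Comparing coefficients gives
\[
D_p\ge D_q-a(p-q)(M_i-m_i)\qquad\text{and}\qquad D_p\ge\frac{1-p}{1-q}D_q.
\]
Promise keeping therefore yields
\[
(1+\rho)x_i-M_i=\theta_i(\rho a-D_p)-(1-\theta_i)d
\le(p-q)\theta_ia\min\Big\{M_i-m_i,\frac\rho{1-q}\Big\}.
\]
Taking the supremum gives \eqref{eq:M}. The second term of the minimum gives $M_i\le\kappa_i$. The first gives $m_i<M_i$ and
\[
\rho\le(p-q)\theta_i\Big(1-\frac{m_i}{M_i}\Big)\le(p-q)\theta_i\Big(1-\frac{\eps_i^A}{\kappa_i}\Big)=(p-q)\theta_i-(1-q)\eps_i^A.
\]
This proves the lemma. \qed

\subsection{The ladder}\label{app:ladder}

Consider a sequence of games with $n\to\infty$ and $\delta\to\delta_0\in(0,1)$, and let $\rho_0:=(1-\delta_0)/\delta_0$. Fix constants $0<\tau\le\overline\sigma<1$. The set $A$ of \emph{active} workers is either $N$ or $N\setminus\{1\}$. Each active worker has an application probability $\sigma_i\in[\tau,\overline\sigma]$.

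The ladder has parameters $\gamma,\eta\in(0,1)$ and $J\ge1$, which do not depend on $n$. Fix an integer $b>1/(1-\tau)$, and set $K:=\lceil n^{1/3}\rceil$, $L:=\lfloor n/2\rfloor$, $K_{J+1}:=1$, and
\[
K_j:=Kb^{J-j}\quad(1\le j\le J),\qquad C_j:=\frac{\gamma^j}{\gamma+\dots+\gamma^J}\quad(1\le j\le J+1).
\]

\paragraph{States.} A state places $K_j$ active workers on rung $j$ for $1\le j\le J$, at most one in the post, and some on the bench. Benched workers carry distinct \emph{counts} in $\{0,\dots,L-1\}$. The remaining $K_0$ active workers form the reserve, which we also call rung $0$. For large $n$, we have $n/3\le K_0\le n$ in every state.

The \emph{list} of a state ranks the favorite first, then rungs $1,\dots,J$, then the reserve, then the bench in decreasing order of count, and finally the inactive worker, if any. Remaining ties are broken by index. The last worker on the list is the last resort. Initially, the post and the bench are empty.

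\paragraph{Play.} The last resort applies, and each other worker $i$ applies independently with probability $\sigma_i$. There is one exception: when the post of a prize ladder is occupied, everyone applies. We call this a \emph{prize period}.

If the favorite applies, he is assigned. Otherwise, the manager privately draws a rung $j\in\{1,\dots,J\}$ with probability $C_j$. She shortlists each applicant $i$ on that rung independently with probability $\tau/\sigma_i$ and assigns a uniformly chosen shortlisted worker. If the shortlist is empty, she assigns the first applicant on the list.

\paragraph{Transitions.} The public device determines the next state in four steps.
\begin{enumerate}
\item In a prize ladder, the favorite moves to the reserve. In a tenure ladder, he moves to the bench with count $0$ if he was assigned and failed, and he stays otherwise.
\item Each worker $i$ who began the period on the bench, was not the last resort, and did not apply is \emph{released} to the reserve with probability $\pi_i$.
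\item With probability $\eta$, a \emph{review} occurs. Every count then rises by one, a worker whose count reaches $L$ moves to the reserve, and the post, if empty, is opened.
\item Each worker $i$ who began the period on one of rungs $0,\dots,J$ is \emph{marked} with probability
\[
(1-\lambda_i)\tau+\lambda_i\frac{\tau}{\sigma_i}\one\{i\text{ applied}\}.
\]
The workers who began on each rung are put in uniformly random order. The unmarked are then moved ahead of the marked, preserving the order within each class. For $j<J$, the first $K_{j+1}$ workers of rung $j$ are promoted to rung $j+1$. The first worker of rung $J$ is promoted to the post if it has been opened. The others go to the reserve.
\end{enumerate}
All these draws are independent. The numbers $\pi_i,\lambda_i\in[0,1]$ depend on the state, with $\lambda_i=0$ for the last resort and in prize periods. Counts remain distinct because a review separates any two arrivals on the bench. The same rules apply after deviations.

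Whatever the $\lambda_i$, under the prescribed play the marks are independent, each has probability $\tau$, and they are independent of steps 1--3. Hence \emph{the law of the state process, and the payoffs $x_i$ in each state, do not depend on the $\lambda_i$}.

In a given state, let $g_i$ be $i$'s probability of assignment, and let $a_i$ be this probability conditional on applying. For a worker on one of rungs $0,\dots,J$, define his \emph{stake} as
\[
\Delta_i:=\delta\big(\E[x_i'\mid i\text{ unmarked}]-\E[x_i'\mid i\text{ marked}]\big),
\]
where $x_i'$ is his payoff in the next state.

\begin{lemma}[Stakes]\label{lem:stakes}
Let $0<\omega<\tau/(\rho_0(1-\tau))$. There are $\gamma\in(0,1)$ and $c>0$ such that, for every sufficiently small $\eta$, there is a $J$ with the following property. For all large $n$, all release probabilities, and all states:
\begin{enumerate}
\item every member of the reserve has $x_i\le4/(\rho_0n)$, and in a tenure ladder also $x_i\ge c/n$;
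\item outside prize periods, every worker on rungs $0,\dots,J$ has $\tau\Delta_i>\omega(1-\delta)g_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta:=\delta_0(1-\eta)$. Choose $\gamma$ so close to one that, for all small $\eta$,
\begin{equation}\label{eq:gamma}
\frac{\tau}{1-\tau}\cdot\frac{\beta\gamma}{1-\beta\gamma}>\omega.
\end{equation}
Let $\phi:=1$ for a prize ladder and $\phi:=\tau(1-p)$ for a tenure ladder. In every state, the post is opened with probability at least $\eta\phi$. A favorite's expected stage payoff lies in $[\tau,1]$, so his continuation payoff lies in $[(1-\delta)\tau,1]$. Given $\eta$, choose $J$ with $\gamma^J\le\eta\phi(1-\delta_0)\tau$. Define $Y_j:=(1-\delta_0)C_j/(1-\beta\gamma)$. Then
\begin{equation}\label{eq:Y}
Y_j=(1-\delta_0)C_j+\beta Y_{j+1},\qquad Y_{J+1}\le\gamma^J\le\eta\phi(1-\delta_0)\tau.
\end{equation}
All $o(1)$ terms below refer to $n\to\infty$ and are uniform over states and release probabilities.

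\emph{Step 1: assignment probabilities.} Let $s$ be the probability that the task is not taken by a favorite. Thus $s=0$ in a prize period and $s\ge1-\overline\sigma$ otherwise. If no review occurs, $s$ does not fall in the next period. Each member of the drawn rung applies and is shortlisted with probability $\tau$, so the shortlist is empty with probability at most $(1-\tau)^K$. This bound is smaller than any power of $1/n$ for large $n$. Therefore
\begin{equation}\label{eq:g}
g_i=s\,\frac{C_j+o(1)}{K_j}\quad\text{on rung }j\ge1.
\end{equation}
In the reserve and on the bench, $g_i\le a_i\le(1-\tau)^K$.

\emph{Step 2: lower bounds on payoffs.} We claim that
\begin{equation}\label{eq:low}
x_i\ge s\,\frac{Y_j-o(1)}{K_j}\quad\text{on rung }j\ge1.
\end{equation}
A member of rung $J$ reaches the post with probability at least $\eta\phi/K_J$, so \eqref{eq:Y} and \eqref{eq:g} give the claim for $j=J$. For $j<J$, symmetry implies that he is promoted with probability $K_{j+1}/K_j$, independently of the review. Count only the event that he is promoted and no review occurs. Backward induction gives
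\[
x_i\ge(1-\delta)g_i+\delta(1-\eta)\frac{K_{j+1}}{K_j}\cdot s\,\frac{Y_{j+1}-o(1)}{K_{j+1}},
\]
which is \eqref{eq:low} by \eqref{eq:Y} and \eqref{eq:g}.

In a tenure ladder, a member of the reserve reaches rung $1$ with probability at least $K_1/n$. Counting only his first period there, and using $C_1\ge1-\gamma$, gives $x_i\ge c/n$ for large $n$, where $c:=\frac12\delta_0(1-\delta_0)(1-\overline\sigma)(1-\gamma)$.

\emph{Step 3: an upper bound for the reserve.} Let $R$ be the largest payoff of a reserve member in any state. Let $X_j$ be $K_j$ times the largest payoff of a member of rung $j$, and set $X_{J+1}:=1$. Then
\[
X_j\le(1-\delta)C_j+o(1)+\delta X_{j+1}+K_jR\qquad(1\le j\le J).
\]
Iterating gives $X_1\le1+o(1)+JK_1R$. A reserve member is promoted with probability at most $3K_1/n$, so
\[
R\le(1-\delta)(1-\tau)^K+\delta\,\frac{3X_1}{n}+\delta R.
\]
Since $JK_1/n\to0$, these inequalities give $R\le(3+o(1))/(\rho_0n)$. This proves part 1 and shows that $K_1R\to0$.

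\emph{Step 4: stakes.} Let $s>0$, and let $i$ be on rung $j\in\{0,\dots,J\}$. Let $P^0$ and $P^1$ be the probabilities that he is among the first $K_{j+1}$ workers of his rung when unmarked and when marked. By symmetry, $(1-\tau)P^0+\tau P^1=K_{j+1}/K_j$. A marked worker is among them only if fewer than $K_{j+1}$ others are unmarked. Since $K_{j+1}/K_j\le1/b<1-\tau$ for large $n$, Hoeffding's inequality makes $P^1$ exponentially small in $K_j$. Hence
\[
P^0-P^1=(1-o(1))\frac{K_{j+1}}{(1-\tau)K_j}.
\]

Hold fixed every draw other than $i$'s mark. Removing the mark moves him forward and leaves the relative order of the others unchanged. The next state therefore changes only if he is promoted when unmarked and goes to the reserve when marked. For $j<J$, this event has probability $P^0-P^1$ and is independent of the review. By \eqref{eq:low},
\[
\Delta_i\ge\delta(P^0-P^1)\Big[(1-\eta)\,s\,\frac{Y_{j+1}-o(1)}{K_{j+1}}-R\Big].
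\]
For $j=J$, the same argument gives $\Delta_i\ge\delta(P^0-P^1)\,\eta\phi\,[(1-\delta)\tau-R]$. Using $K_1R\to0$, $s\ge1-\overline\sigma$, and \eqref{eq:Y}, we obtain in both cases
\[
\Delta_i\ge s\,\frac{\beta Y_{j+1}-o(1)}{(1-\tau)K_j}.
\]
For $j\ge1$, this bound and \eqref{eq:g} show that $\tau\Delta_i/((1-\delta)g_i)$ is at least the left side of \eqref{eq:gamma} minus $o(1)$. For $j=0$, the stake is at least a positive constant times $1/n$, whereas $g_i\le(1-\tau)^K$. This proves part 2.
\end{proof}

Outside prize periods, consider a worker on rungs $0,\dots,J$ who is not the last resort. By Lemma~\ref{lem:stakes}, we may set
\begin{equation}\label{eq:lambda}
\lambda_i:=\frac{\omega(1-\delta)g_i}{\tau\Delta_i}\in[0,1].
\end{equation}
This is not circular, because the stakes do not depend on the $\lambda_i$. His application affects the next state only through his mark, and it raises the probability of a mark by $\lambda_i\tau/\sigma_i$. Since $g_i=\sigma_ia_i$, applying lowers his discounted continuation payoff by exactly $\omega(1-\delta)a_i$. When $\omega=1$, he is therefore indifferent about applying, whether or not he is qualified. The last resort's action does not affect the next state, so he is willing to apply.

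\subsection{Proof of Theorem~\ref{thm:opt}}

\emph{Upper bound.} Fix an equilibrium and a date $t$. Let $Q_i$ be the probability that $i$ is qualified and assigned at $t$. Suppose that he follows his strategy before $t$ and acts at $t$ as if qualified. His date-$t$ qualification is independent of the past and of the other workers' qualifications, so he is then assigned with probability $Q_i/\theta$. His later payoffs are nonnegative. His expected equilibrium continuation payoff at $t$ is therefore at least $(1-\delta)Q_i/\theta$. Summing over workers gives $\sum_iQ_i\le\theta/(1-\delta)$. Also $\sum_iQ_i\le1$, and the manager's date-$t$ payoff is at most $\underline v+(\overline v-\underline v)\sum_iQ_i$. The argument uses neither her incentives nor the form of communication.

\emph{Lower bound.} Fix $\tau$ with $\max\{\theta,1-\delta\}<\tau<1$. Then $\tau/(\rho(1-\tau))>1$, so Lemma~\ref{lem:stakes} applies with $\omega=1$. Use a prize ladder with $A=N\setminus\{1\}$, $\sigma_i=\tau$, and $\lambda_i$ given by \eqref{eq:lambda}. Outside prize periods, an active worker applies when qualified, and applies with probability $(\tau-\theta)/(1-\theta)$ when unqualified. He is indifferent, so this is optimal. In a prize period, applications do not affect the next state, so everyone is willing to apply.

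The manager's choice never affects the next state. Outside prize periods, each active applicant is qualified with probability $\theta/\tau$, and worker $1$ with the smaller probability $\theta$. In prize periods, every applicant is qualified with probability $\theta$. Her prescribed choice is thus a best reply, and the profile is an equilibrium.

Each period is a prize period with probability at most $\eta$. The task is always filled, and the assignee is qualified with probability at least $(1-\eta)(1-(1-\tau)^{n-1})\theta/\tau$. Let $n\to\infty$, then $\eta\to0$, and then $\tau\downarrow\max\{\theta,1-\delta\}$. \qed

\subsection{Proof of Theorem~\ref{thm:fb}}

\emph{Part 1.} By Lemma~\ref{lem:basic}, the set $A$ in Lemma~\ref{lem:bounds} omits at most one worker. If $1\in A$, apply that lemma to $i=1$ and use $\eps_1^A\ge\prod_{j>1}(1-\theta_j)$. Otherwise, apply it to $i=2$, for whom $\eps_2^A=\prod_{j>2}(1-\theta_j)$. In both cases, $\rho\le\overline\rho$.

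\medskip\noindent\emph{Part 2.} By Lemma~\ref{lem:basic}, it suffices to treat $\rho=\overline\rho-\zeta\Pi$, which is positive for large $n$. Suppose that the claim fails along a sequence of ability profiles with $n\to\infty$. Pass to a subsequence on which the maximizer $k$ in \eqref{eq:rhobar} is constant and $\theta_k$ converges to some $\theta_0$. Then $\rho\to\rho_0:=(p-q)\theta_0$. We construct a first-best tenure ladder for all large $n$ in this subsequence, which is a contradiction.

Let $A:=\{k,\dots,n\}$, $\sigma_i:=\theta_i$, and $\overline\sigma:=\max\Theta$, and fix $\tau\in(\rho_0,\theta_0)$. Every worker other than the last resort is to apply if and only if he is qualified. Lemma~\ref{lem:stakes} applies with $\omega=1$ and provides $\gamma$ and $c$. Write $\eps_i:=\eps_i^A$, and define
\[
\xi:=\tfrac12\zeta(1-\delta_0)(1-\overline\sigma)^2,\qquad\Lambda:=(1-\overline\sigma)^{-3},\qquad\chi:=1+\eta(\Lambda-1).
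\]
Choose $\eta$ small enough for Lemma~\ref{lem:stakes} and for
\begin{equation}\label{eq:eta}
\frac{4\eta}{\rho_0^2}<\frac c2,\qquad\delta_0\chi<1,\qquad\frac{(1-\delta_0)\chi}{1-\delta_0\chi}<1+\xi.
\end{equation}
Take $J$ from the lemma, and let $n$ be large.

\emph{Step 1: workers other than the favorite.} Let $\pi$ be the vector of release probabilities, with one coordinate for each state and each benched worker who is not the last resort. Restrict every coordinate to $[0,1/n]$. A benched worker then leaves the bench with probability at most $\eta+1/n$ in each period. By Lemma~\ref{lem:stakes} and \eqref{eq:eta}, his payoff is at most
\[
(1-\tau)^K+\frac{\eta+1/n}{\rho}\cdot\frac4{\rho_0n}\le\frac c{2n}.
\]
Let $\Gamma_i(\pi)$ be $\delta$ times the increase in his expected next payoff caused by a release in step 2 of the transition. Hold all other draws fixed. If a review would have returned him to the reserve anyway, the release changes nothing. Otherwise, it gains him at least $c/n-c/(2n)$. Hence $\Gamma_i(\pi)\ge\delta(1-\eta)c/(2n)$.

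Since $a_i\le(1-\tau)^K$, the map with coordinates $(1-\delta)a_i/\Gamma_i(\pi)$ sends the cube of admissible $\pi$ into itself. It is continuous, because there are finitely many states and payoffs are discounted. Let $\pi$ be a fixed point, which exists by Brouwer's theorem. Then $\pi_i\Gamma_i=(1-\delta)a_i$, so every benched worker other than the last resort is indifferent about applying. Now define the $\lambda_i$ by \eqref{eq:lambda}. This leaves all payoffs unchanged, and no worker other than the favorite has a profitable one-shot deviation.

\emph{Step 2: the payoff after failure.} Fix a state in which $i$ is the favorite. Let $u^-$ be his expected next payoff if he is benched, and $u^+$ his expected next payoff if he keeps the post. We claim that
\begin{equation}\label{eq:bench}
\eps_i\le u^-\le(1+\xi)\eps_i.
\end{equation}
By Step 1, we can compute $u^-$ by letting him apply in every period that he spends on the bench. He then leaves only when his count reaches $L$. With count $d$, he is assigned exactly when nobody ahead of him on the list is qualified, and at most $d$ active workers are behind him. His assignment probability thus lies between $\eps_i$ and $\eps_i\Lambda^d$. On leaving, he has a payoff of at least $c/n\ge\eps_i$. This proves the lower bound.

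For the upper bound, number the periods after his failure by $t=0,1,\dots$. Let $d_t$ be the number of reviews between his failure and period $t$, which is binomial with parameters $t+1$ and $\eta$. Since $3L\ge n$, we have $\eps_i\Lambda^L\ge1$. His assignment probability in period $t$ is therefore at most $\eps_i\Lambda^{d_t}$, even after he has left the bench. By \eqref{eq:eta},
\[
u^-\le(1-\delta)\sum_{t\ge0}\delta^t\eps_i\chi^{t+1}=\eps_i\frac{(1-\delta)\chi}{1-\delta\chi}\le(1+\xi)\eps_i.
\]

\emph{Step 3: the favorite.} Let $f:=\theta_i(1-p)$. In every state in which $i$ is the favorite,
\[
(1+\rho)x_i=\rho\theta_i+(1-f)u^++fu^-,
\]
and $u^+$ is an average of his payoffs in such states. Take the minimum and the maximum over these states and use \eqref{eq:bench}. This gives
\[
\frac{\rho\theta_i+f\eps_i}{\rho+f}\le u^+\le\frac{\rho\theta_i+f(1+\xi)\eps_i}{\rho+f}.
\]
Hence $u^+-u^-$ is within $\xi\eps_i$ of $H_i:=\rho(\theta_i-\eps_i)/(\rho+f)$. The favorite is willing to apply exactly when qualified if
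\begin{equation}\label{eq:fav}
(1-p)(u^+-u^-)\le\rho\le(1-q)(u^+-u^-).
\end{equation}
The left inequality holds for large $n$, because $(1-p)H_i\le\rho f/(\rho+f)\le\delta\rho$ and $\eps_i\to0$.

For the right inequality, direct computation gives
\[
(1-q)H_i-\rho=\frac{\rho}{\rho+f}\Big[(p-q)\theta_i-(1-q)\eps_i-\rho\Big].
\]
Write $\eps_i=\Pi_A/(1-\theta_i)$, where $\Pi_A:=\prod_{j\in A}(1-\theta_j)\to0$. For large $n$, the function $z\mapsto(p-q)z-(1-q)\Pi_A/(1-z)$ is increasing on $\Theta$, and it equals $\overline\rho$ at $z=\theta_k$. The bracket is therefore at least $\zeta\Pi$ for every $i\in A$. Moreover, $\rho/(\rho+f)\ge1-\delta$ and $\eps_i\le\Pi/(1-\overline\sigma)^2$. Thus
\[
(1-q)(u^+-u^-)-\rho\ge(1-\delta)\zeta\Pi-\xi\eps_i\ge\zeta\Pi\big[(1-\delta)-\tfrac12(1-\delta_0)\big]>0.
\]
This proves \eqref{eq:fav}.

No worker has a profitable one-shot deviation. The manager always fills the task and assigns the last resort only when no discerning worker applies. She obtains her first-best payoff from every state, so she has no profitable deviation either. \qed

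\subsection{Proof of Theorem~\ref{thm:patient}}

\emph{Necessity.} Fix a first-best equilibrium, and let $A$ be as in Lemma~\ref{lem:bounds}. Given the last resort, any linear function of the assignment probabilities is maximized by ranking the discerning workers by their coefficients. Every on-path vector of assignment probabilities therefore lies in $P_A$, and so does every on-path payoff vector. By Lemma~\ref{lem:bounds}, $\eps_i^A\le m_i<M_i\le\kappa_i$ for $i\in A$. For each $i\in A$, choose two on-path payoff vectors that differ in coordinate $i$. The average of all the chosen vectors satisfies \eqref{eq:box}.

\medskip\noindent\emph{Sufficiency.} Condition \eqref{eq:box} requires $|A|\ge2$. Let $\mathcal H$ be the space of vectors that vanish outside $A$ and sum to zero. Then $P_A\subset x+\mathcal H$. Exchanging the first two workers $i,j$ of an ordering changes its vector by a nonzero multiple of $e_i-e_j$. The multiple is $\theta_i\theta_j$ if $n\ge3$. If $n=2$, it is $\theta_1+\theta_2-1$, which is positive by \eqref{eq:box}. Thus $P_A$ has nonempty interior in $x+\mathcal H$. Choose a closed ball $W$ in this interior on which the inequalities \eqref{eq:box} hold.

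A \emph{plan} consists of an ordering with the members of $A$ first and a vector $Z\in\mathcal H$ that depends on the period's public events. The last worker is the last resort, the others are discerning, and the first applicant is assigned. We require this behavior to be optimal for each worker $i$ when his payoff is $\one\{i\text{ is assigned}\}+Z_i$. Let $g$ be the plan's vector of assignment probabilities, and let $a_i$ be $i$'s probability of assignment upon applying. We claim that for each nonzero $\mu\in\mathcal H$, some plan satisfies
\begin{equation}\label{eq:plan}
\mu\cdot Z\le0\ \text{ always},\qquad\mu\cdot(g+\E Z)>\max_{w\in W}\mu\cdot w.
\end{equation}
Call $i\in A$ \emph{special} if $\mu$ is constant on $A\setminus\{i\}$. If $j\in A$ is not special, there is a $y^j\in\mathcal H$ with $y^j_j=1$ and $\mu\cdot y^j=0$. For each discerning $j$ who is not special, include in $Z$ the term $-a_j\one\{j\text{ applies}\}\,y^j$. It makes $j$ indifferent and does not affect the incentives of the others. There are three cases.

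\emph{Case 1: nobody is special.} An ordering that maximizes $\mu\cdot g$ gives \eqref{eq:plan}.

\emph{Case 2: $|A|\ge3$ and $i$ is special.} No other worker is special. There is a $k\ne0$ with $\mu\cdot y=ky_i$ on $\mathcal H$, so $y^j_i=0$ for $j\ne i$. Fix $y\in\mathcal H$ with $y_i=1$.

If $k>0$, put $i$ first and add $-T_1y$ to $Z$, where $T_1:=\one\{i\text{ is assigned and fails}\}/(1-q)$. He is indifferent when unqualified and prefers to apply when qualified. Moreover, $g_i+\E Z_i=\kappa_i$.

If $k<0$, put $i$ last among the members of $A$. If $A=N$, he is the last resort and needs no incentive. Otherwise, add $a_i\one\{i\text{ does not apply}\}\,y$, which makes him indifferent. Either way, $g_i+\E Z_i=\eps_i^A$. For both signs of $k$, \eqref{eq:plan} follows from the choice of $W$.

\emph{Case 3: $A=\{i,j\}$, with $\mu_i>\mu_j$.} Put $i$ first and $j$ second, and let $Z:=T(e_j-e_i)$. If $n=2$, take $T:=T_1$, so that $g_i+\E Z_i=\kappa_i$. If $n=3$, let $T_2:=(1-\theta_i)\one\{j\text{ does not apply}\}$ and $B:=\max\{\E T_1,\E T_2\}$, and take
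\[
T:=\frac{(T_1+B-\E T_1)(T_2+B-\E T_2)}{B}\ge0.
\]
The two factors are independent and each has mean $B$. Worker $i$ therefore has the same incentives as if he paid $T_1$, and $j$ the same as if he received $T_2$. Also $\E T=B$. If $B=\E T_1$, then $g_i+\E Z_i=\kappa_i$. Otherwise, $g_j+\E Z_j=1-\theta_i=\eps_j^A$. This proves \eqref{eq:plan}.

Given a plan and $w\in W$, define continuation payoffs
\[
w':=w+\rho\,(w-g-\E Z+Z).
\]
Then $w=(1-\delta)g+\delta\E w'$. Since $\delta w'$ equals $(1-\delta)Z$ plus a constant, the workers are willing to follow the plan.

If $w$ is on the boundary of $W$, use the plan for its outward normal $\mu$. By \eqref{eq:plan}, $\mu\cdot(w'-w)<0$ for each of the finitely many realizations. Hence $w'$ lies in the interior of the ball for some $\rho>0$. If $w$ is interior, any plan has this property. By continuity, the same plan and $\rho$ work in a neighborhood of $w$ in $W$, and by convexity so does every smaller $\rho$. By compactness, a single $\rho>0$ works on all of $W$.

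Iterating these decompositions, as in Abreu, Pearce, and Stacchetti (1990), defines a strategy profile in which no worker gains by deviating. The manager obtains her first-best in every continuation, so the profile is a first-best equilibrium.

\medskip\noindent\emph{Common ability.} Let $\eps:=(1-\theta)^{n-1}$ and $\kappa:=\theta(p-q)/(1-q)$. By symmetry, $(1/n,\dots,1/n)\in P_N$, so \eqref{eq:sym} implies \eqref{eq:box}. Conversely, average \eqref{eq:box} over $A$. If $A=N$, this gives \eqref{eq:sym}. Otherwise, it gives $\eps<(1-\theta)^{n-2}<(1-\eps)/(n-1)<\kappa$. Since $1/n$ lies strictly between $\eps$ and $(1-\eps)/(n-1)$, \eqref{eq:sym} again follows. \qed

\subsection{Proof of Proposition~\ref{prop:bench}}

Under either rule, a worker's payoff depends only on his position. Let $\ell$ be the last resort's payoff, and let $x$ be that of any discerning position. A discerning worker's application changes his next position only if he is assigned and fails. In that event, he becomes the last resort instead of keeping his position. Deterring unqualified applications thus requires $(1-q)(x-\ell)\ge\rho$. Payoffs sum to one, so $\ell<1/n$.

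The last resort is assigned with probability $\eps$ and moves to a discerning position with probability $(1-\eps)(1-p)$. Promise keeping gives $\rho(\ell-\eps)\ge(1-\eps)(1-p)\rho/(1-q)$. Combining the two bounds on $\ell$ proves the result. \qed

\section{Omitted details}

\subsection{Proof of Proposition~\ref{prop:quality}}

For $y$ with $G(y)<1$, call a worker qualified if his quality exceeds $y$. He can act as if qualified by drawing a fictitious quality from the conditional distribution above $y$. The upper-bound argument for Theorem~\ref{thm:opt} shows that, at each date, a worker with quality above $y$ is assigned with probability at most $\min\{1,(1-G(y))/(1-\delta)\}$. Integrating over $y$ gives the stated expression as an upper bound.

For the lower bound, fix $\tau\in(1-\delta,1)$ and use the prize ladder from that proof. Let each active worker apply when his quality is in the top fraction $\tau$, randomizing at an atom if necessary. Workers remain indifferent. All active applicants have expected quality $\tau^{-1}\int_{1-\tau}^1G^{-1}(z)\,dz$, which is at least the prior mean, so the manager still plays a best reply. Let $n\to\infty$, then $\eta\to0$, and then $\tau\downarrow1-\delta$. \qed

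\subsection{Proof of Proposition~\ref{prop:values}}

Let $e(t):=\E[v\mid v>t]$ and $B(t):=tF(t)/(1-F(t))$. Both are increasing, and $B$ maps $[0,1)$ onto $[0,\infty)$. The left side of the equation defining $t^*$ increases from zero and the right side decreases to zero. Hence $t^*$ is unique, and $\rho B(t)\le e(t)$ if and only if $t\le t^*$. Differentiation gives
\[
\frac{B'(t)}{e'(t)}=\frac{F(t)/F'(t)+t/(1-F(t))}{e(t)-t}.
\]
For a log-concave density, $F/F'$ is nondecreasing and $e(t)-t$ is nonincreasing (Bagnoli and Bergstrom, 2005). Thus $e=\Phi\circ B$ for an increasing concave function $\Phi$.

\emph{Upper bound.} Fix a mechanism. Let $a_i(v)$ and $w_i(v)\ge0$ be agent $i$'s first-period allocation probability and expected continuation payoff when his value is $v$. Incentive compatibility for the payoff $\rho va_i+w_i$ makes $a_i$ nondecreasing. The envelope formula gives $w_i(v)\ge\rho\int_{(v,1)}t\,da_i(t)$ for almost every $v$.

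There is a measure $\nu$ on $[0,1)$ such that, for almost every $v$,
\[
\sum_ia_i(v)=\int\frac{\one\{v>t\}}{1-F(t)}\,d\nu(t).
\]
Its mass is $\E\sum_ia_i\le1$. First-period welfare is $\int e\,d\nu$. Continuation mechanisms are incentive compatible, so
\[
\rho\int B\,d\nu\le\sum_i\E w_i\le W_n.
\]
Place any missing mass of $\nu$ at zero, where $B=0$. By Jensen's inequality, first-period welfare is at most $\Phi(W_n/\rho)$. Hence $W_n\le(1-\delta)\Phi(W_n/\rho)+\delta W_n$, or $W_n\le\Phi(W_n/\rho)$. Let $t$ solve $\rho B(t)=W_n$. Then $\rho B(t)\le e(t)$, so $t\le t^*$ and $W_n\le e(t)\le e(t^*)$.

\emph{Lower bound.} Fix $t\in(0,t^*)$, and let $\tau:=1-F(t)$ and $\omega:=t/e(t)$. The inequality $t<t^*$ is equivalent to $\omega<\tau/(\rho(1-\tau))$. Use a prize ladder with $A=N\setminus\{1\}$ in which, outside prize periods, active agents apply if and only if $v>t$.

Measure payoffs in units of $e(t)$. An active agent's expected stage payoff is then $g_i$, except that a favorite receives $\E[v]/e(t)\in[\tau,1]$. The proof of Lemma~\ref{lem:stakes} uses only that the favorite's stage payoff lies in this interval, so the lemma applies. With $\lambda_i$ given by \eqref{eq:lambda}, the net gain from applying is $(1-\delta)a_i(v-t)/e(t)$. The cutoff $t$ is therefore optimal. Welfare is at least $(1-\eta)(1-(1-\tau)^{n-1})e(t)$. Let $n\to\infty$, then $\eta\to0$, and then $t\uparrow t^*$.

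For uniform values, $\rho t^2=(1-t^2)/2$ gives $t^*=\sqrt{\delta/(2-\delta)}$, and $e(t^*)=(1+t^*)/2$. \qed

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Abreu, D., D. Pearce, and E. Stacchetti (1990). Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica} 58, 1041--1063.

Athey, S., and K. Bagwell (2001). Optimal collusion with private information. \emph{RAND Journal of Economics} 32, 428--465.

Bagnoli, M., and T. Bergstrom (2005). Log-concave probability and its applications. \emph{Economic Theory} 26, 445--469.

Balseiro, S., H. Gurkan, and P. Sun (2019). Multiagent mechanism design without money. \emph{Operations Research} 67, 1417--1436.

Blanchard, M., and P. Jaillet (2024). Near-optimal mechanisms for resource allocation without monetary transfers. arXiv:2408.10066.

de Clippel, G., K. Eliaz, D. Fershtman, and K. Rozen (2021). On selecting the right agent. \emph{Theoretical Economics} 16, 381--402.

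Frankel, A. (2016). Discounted quotas. \emph{Journal of Economic Theory} 166, 396--444.

Fudenberg, D., D. Levine, and E. Maskin (1994). The folk theorem with imperfect public information. \emph{Econometrica} 62, 997--1039.

Fudenberg, D., D. Levine, and S. Takahashi (2007). Perfect public equilibrium when players are patient. \emph{Games and Economic Behavior} 61, 27--49.

Guo, Y., and J. H\"orner (2020). Dynamic allocation without money. Working paper, Toulouse School of Economics.

Jackson, M., and H. Sonnenschein (2007). Overcoming incentive constraints by linking decisions. \emph{Econometrica} 75, 241--257.

Ji, Y., and A. Vong (2025). Task assignment with interdependent incentives. arXiv preprint.

Lipnowski, E., and J. Ramos (2020). Repeated delegation. \emph{Journal of Economic Theory} 188, 105040.

Olszewski, W., and M. Safronov (2018). Efficient chip strategies in repeated games. \emph{Theoretical Economics} 13, 951--977.

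Rosen, S. (1986). Prizes and incentives in elimination tournaments. \emph{American Economic Review} 76, 701--715.
\par\endgroup

\end{document}
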